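\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The localization length of a relativistic particle at every disorder strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, to within a factor of three, the localization length of a Dirac
particle in a chain of identical barriers with Gaussian disorder in the spacings.
The answer is given by the root of an explicit cubic and holds for every energy,
angle of incidence, barrier and disorder strength. It follows from a reverse
Jensen inequality, $\av{-\ln T}\ge\frac13\ln(2\av{1/T}-1)$, which we prove for
the transmission $T$ of any finite chain, with equal or unequal barriers. The
mean transmission decays on the same scale. With another explicit constant, the
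inequality extends to all spacing distributions having a density and a finite
variance. Transverse momentum only changes the effective mass, and it can destroy
localization as well as strengthen it.
\end{abstract}

\maketitle

\section{Introduction}

It has been understood since Anderson \cite{Anderson} and Mott and Twose
\cite{Mott} that a long disordered chain transmits exponentially little. Mehta,
Joshi and Jain \cite{MJJ} examined this effect for a Dirac particle passing above
identical rectangular barriers, whose spacings carry Gaussian disorder of width
$W$. From simulations at ten momenta they inferred a localization length
$\xi\propto W^{-1.95\pm0.15}$ for small $W$. They also reported faster
localization at oblique incidence. The Klein regime and the localization length
at oblique incidence were left open.

Three kinds of analytical results bear on this problem. The first is qualitative.
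Furstenberg's theorem \cite{Furstenberg} leads to localization for several random
Dirac operators \cite{Prado,Zalczer,Boumaza}, but gives no value for $\xi$. The
second concerns limiting cases. The length is known for uniformly random phases
\cite{ATAF} and in continuum limits \cite{CLTT}. Weak-disorder expansions give the
exponent $-2$ inside a band, for Dirac particles in particular \cite{Zhao}. They
need separate treatment at anomalous energies \cite{Kappus} and at band edges,
where the exponent becomes $-2/3$ \cite{Derrida,Sadel}. The third kind consists
of quantitative lower bounds on Lyapunov exponents or their gaps for other
models \cite{SVW,BBP,Atnip,Drogin}. These are not matched by upper bounds
uniformly in all the parameters.

The mean resistance is much simpler than the typical transmission. It can be
computed exactly \cite{Landauer,Kirkman,Sedrakyan}, and Jensen's inequality turns
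it into a lower bound on $\xi$. However, it is dominated by rare samples. The work
closest to ours is that of Schrader, Schulz-Baldes and Sedrakyan \cite{SSS}, who
proved that its growth rate is twice the typical one to lowest order in the
disorder, away from band edges and anomalies.

Here we show that the mean resistance controls the typical transmission with no
small parameter at all. For a chain with transmission probability $T$, put
\begin{equation}
A=\ln\big(2\av{1/T}-1\big),\qquad B=\av{-\ln T}.
\end{equation}
For any number of arbitrary barriers with independent Gaussian spacings, we prove
\begin{equation}\label{main}
\boxed{\ \tfrac13A\le B\le A,\qquad e^{-A}\le\av{T}\le e^{-A/22}.\ }
\end{equation}
The bounds $B\le\ln\av{1/T}\le A$ and $\av{T}\ge e^{-B}\ge e^{-A}$ follow from
Jensen's inequality. The other two are, to our knowledge, new. For identical
barriers, \eqref{main} fixes $\xi$ to within a factor of three over the whole
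parameter space, including every crossover; see \eqref{root} and \eqref{xi}.

Section II sets up the model. Section III proves \eqref{main}, extends its first
half to non-Gaussian spacings and obtains the localization length. Section IV
includes transverse momentum, and Section V collects the conclusions.

\section{Dirac particle in a chain of barriers}

In units $\hbar=c=1$, the stationary single-particle Dirac equation is
\begin{equation}\label{dirac}
\big(-i\hat{\boldsymbol\alpha}\cdot\nabla+\hat\beta m+V(z)\big)\Psi=E\Psi ,
\end{equation}
where $\hat\alpha_1,\hat\alpha_2,\hat\alpha_3,\hat\beta$ are anticommuting
Hermitian $4\times4$ matrices of square one. The potential consists of $N$
barriers, each a fixed real integrable function on a finite interval. The basic
example is a rectangle of height $V_0$ and width $a$. Barriers $j$ and $j+1$ are
separated by a free stretch of length $d_j+\delta_j$. The $\delta_j$ are
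independent, with mean zero and standard deviation $W_j$.

We require only that the wave propagates outside the barriers, with longitudinal
momentum $p\ne0$. Tunnelling and the Klein regime $V_0>E+m$ are therefore
included. The spacings affect $T$ only through the phases
\begin{equation}
\theta_j=2p(d_j+\delta_j)\pmod{2\pi}.
\end{equation}
A negative Gaussian spacing can thus be replaced by a positive one with the same
phase. We write
\begin{equation}
\chi_{j,n}=\av{e^{in\theta_j}},\qquad \epsilon_j^2=1-|\chi_{j,1}|^2 .
\end{equation}

\section{One-component momentum}

\subsection{Transfer matrix formalism}

At normal incidence, \eqref{dirac} splits into two copies of
\begin{equation}\label{two}
(-i\sigma_1\partial_z+m\sigma_3+V)\psi=E\psi ,
\end{equation}
as a special case of Section IV A. Let $p^2=E^2-m^2$, with $p$ of the same sign
as $E$, and write $\psi=C_+(E+m,\,p)^{\mathsf T}+C_-(E+m,\,-p)^{\mathsf T}$. Then
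\begin{equation}\label{gen}
\frac{d}{dz}\begin{pmatrix}C_+\\C_-\end{pmatrix}
=\frac ip\begin{pmatrix}p^2-EV&-mV\\ mV&EV-p^2\end{pmatrix}
\begin{pmatrix}C_+\\C_-\end{pmatrix}.
\end{equation}
The generator belongs to the Lie algebra of $SU(1,1)$. Every barrier therefore
has a transfer matrix
\begin{equation}\label{M}
M=\begin{pmatrix}u&v\\v^*&u^*\end{pmatrix},\qquad |u|^2-|v|^2=1,
\end{equation}
and a reflection probability $R=|v/u|^2$. For a rectangle, the square of the
generator is $-q^2$, where $q^2=(E-V_0)^2-m^2$. Exponentiation gives the familiar
expressions
\begin{equation}\label{uv}
u=\cos qa+i\,\frac{p^2-EV_0}{p}\,\frac{\sin qa}{q},\qquad
v=-i\,\frac{mV_0}{p}\,\frac{\sin qa}{q}.
\end{equation}
They hold for real or imaginary $q$, and by continuity for $q=0$. For the whole
chain,
\begin{equation}
\mathcal M=M_NP_{N-1}\cdots M_2P_1M_1,\qquad
P_j=\mathrm{diag}(e^{i\theta_j/2},e^{-i\theta_j/2}),\qquad
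T=|\mathcal M_{22}|^{-2}.
\end{equation}

A matrix $M$ of the form \eqref{M} moves the relative phase $x$ of the vector
$(e^{ix/2},e^{-ix/2})^{\mathsf T}$ to a value $Mx$, and multiplies its squared
norm by $K_M(x)$:
\begin{equation}
e^{iMx}=\frac{ue^{ix}+v}{v^*e^{ix}+u^*},\qquad K_M(x)=|ue^{ix}+v|^2 .
\end{equation}
In particular $P_jx=x+\theta_j$ and $K_{P_j}=1$. From now on, $\int$ without
limits denotes $\int_0^{2\pi}dx/2\pi$, and a prime denotes $\partial_x$. We shall
use the standard identities
\begin{gather}
K_{M_2M_1}(x)=K_{M_2}(M_1x)K_{M_1}(x),\qquad
\int K_M=2|u|^2-1,\qquad \int\ln K_M=\ln|u|^2,\label{cocycle}\\
|e^{iMx}-e^{iMy}|^2=\frac{|e^{ix}-e^{iy}|^2}{K_M(x)K_M(y)},\qquad
(Mx)'=\frac1{K_M(x)} .\label{distort}
\end{gather}

We call a function of the form
\begin{equation}
Q(x)=\alpha-\beta\cos(x-x_*),\qquad \beta\ge0,\quad\alpha=\sqrt{1+\beta^2},
\end{equation}
a \emph{profile}. The profiles are exactly the functions $K_M$, with
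$\beta=2|uv|$. By \eqref{cocycle}, $Q(Mx)K_M(x)$ is a profile whenever $Q$ is
one. With $\zeta=\beta/(1+\alpha)$ we have
$Q=\frac{1+\alpha}{2}|1-\zeta e^{i(x-x_*)}|^2$, and so
\begin{equation}\label{fourier}
\ln Q=\ln\frac{1+\alpha}{2}-2\sum_{n\ge1}\frac{\zeta^n}{n}\cos n(x-x_*).
\end{equation}

\subsection{Transmission over a finite chain}

We first express $A$ and $B$ as sums over the spacings. No assumption on the
distributions is needed for this. Let $x_0$ be uniform on the circle and
independent of the disorder, and include it in the average $\av{\cdot}$. Define
\begin{equation}
y_j=M_jx_{j-1},\qquad x_j=y_j+\theta_j .
\end{equation}
All these angles have smooth positive densities. By \eqref{cocycle},
\begin{equation}\label{AB}
e^A=\Big\langle\prod_{j=1}^NK_{M_j}(x_{j-1})\Big\rangle,\qquad
B=\sum_{j=1}^N\av{\ln K_{M_j}(x_{j-1})}.
\end{equation}

Starting from $\tilde Q_N=1$, define non-random profiles backwards along the
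chain:
\begin{equation}\label{back}
Q_{j-1}(x)=\tilde Q_j(M_jx)K_{M_j}(x),\qquad
\av{Q_j(x+\theta_j)}=e^{\lambda_j}\tilde Q_j(x).
\end{equation}
The average keeps the constant term $\alpha_j$ of $Q_j$ and multiplies its
amplitude $\beta_j$ by $|\chi_{j,1}|$. The condition that $\tilde Q_j$ be a
profile thus gives
\begin{equation}\label{lambda}
e^{2\lambda_j}=1+\beta_j^2\epsilon_j^2,\qquad
\tilde\alpha_j=\alpha_je^{-\lambda_j},\qquad
\tilde\beta_j=\beta_j|\chi_{j,1}|e^{-\lambda_j}.
\end{equation}
Averaging the product in \eqref{AB} successively over
$\theta_{N-1},\dots,\theta_1,x_0$, we find
\begin{equation}\label{Asum}
A=\lambda_0+\sum_{j=1}^{N-1}\lambda_j,\qquad \lambda_0=\ln\alpha_0 .
\end{equation}

We now evaluate $B$ in three ways. First, \eqref{back} gives
$\ln K_{M_j}(x_{j-1})=\ln Q_{j-1}(x_{j-1})-\ln\tilde Q_j(y_j)$. Since
$\int\ln Q_0=\ln\frac{1+\alpha_0}{2}\ge\lambda_0/2$, summation yields
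\begin{equation}\label{S1}
B\ge\frac{\lambda_0}{2}+\sum_{j=1}^{N-1}U_j,\qquad
U_j=\av{\ln Q_j(x_j)-\ln\tilde Q_j(y_j)}.
\end{equation}

Second, let $\mathcal H=-\int\rho\ln\rho\le0$ be the entropy of an angle with
density $\rho$. By \eqref{distort},
$\mathcal H(y_j)=\mathcal H(x_{j-1})-\av{\ln K_{M_j}(x_{j-1})}$. As
$\mathcal H(x_0)=0$ and $\mathcal H(y_N)\le0$,
\begin{equation}\label{S2}
B\ge\sum_{j=1}^{N-1}H_j,\qquad H_j=\mathcal H(x_j)-\mathcal H(y_j).
\end{equation}
This is a finite-chain form of Furstenberg's entropy formula \cite{Furstenberg}.
The use of its infinitesimal version, the Fisher information, to bound Lyapunov
exponents is due to Bedrossian, Blumenthal and Punshon-Smith \cite{BBP}.

Third, for an angle $x$ and an independent copy $\hat x$, consider the
logarithmic energy
\begin{equation}
\mathcal D(x)=-\av{\ln|e^{ix}-e^{i\hat x}|}
=\sum_{n\ge1}\frac{|\av{e^{inx}}|^2}{n}\ge0 .
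\end{equation}
By \eqref{distort},
$\mathcal D(y_j)=\mathcal D(x_{j-1})+\av{\ln K_{M_j}(x_{j-1})}$. As
$\mathcal D(x_0)=0$ and $\mathcal D(y_N)\ge0$,
\begin{equation}\label{S3}
B\ge\sum_{j=1}^{N-1}D_j,\qquad
D_j=\mathcal D(y_j)-\mathcal D(x_j)
=\sum_{n\ge1}\frac{1-|\chi_{j,n}|^2}{n}\,\big|\av{e^{iny_j}}\big|^2 .
\end{equation}

The distribution of $y_j$ is unknown, which is the usual obstacle to computing
$\xi$. We avoid it by combining these sums. A phase distribution that makes $U_j$
small must be far from uniform, and then $H_j$ and $D_j$ are large. The next two
subsections make this precise.

\subsection{Gaussian disorder}

\emph{An inequality on the circle.} For a smooth positive periodic function
$\rho$, let $I(\rho)=\int\rho'^2/\rho$. We claim that for every profile $Q$, with
$\ell=\ln Q$,
\begin{equation}\label{key}
5\int\rho\,\ell'^2\le I(\rho)+3\beta^2\int\rho .
\end{equation}
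To prove this, take $x_*=0$ and introduce
\begin{equation}
s=\frac{\sin x}{Q},\qquad c=\frac{\alpha\cos x-\beta}{Q},\qquad
b=\frac\beta\alpha<1,\qquad w=\sqrt{1+bc}.
\end{equation}
Using $\alpha^2-\beta^2=1$, one checks that
\begin{equation}
s^2+c^2=1,\qquad \ell'=\beta s,\qquad 1/Q=\alpha w^2,\qquad
s'=\alpha w^2c,\qquad c'=-\alpha w^2s .
\end{equation}
The smooth periodic function $G=-\beta b\,sc/w$ then satisfies
\begin{equation}
2G'=\beta^2\Big[s^2\Big(w+\frac1w\Big)-2c^2w\Big],\qquad
G^2=\beta^2c^2\,\frac{b^2s^2}{w^2}\le\beta^2c^2(2-w^2).
\end{equation}
The last step uses $b^2s^2\le1-b^2c^2=w^2(2-w^2)$. Since $w+1/w\ge2$,
\begin{equation}
2G'-G^2\ge\beta^2\big[2s^2-3c^2+c^2(w-1)^2\big]\ge5\ell'^2-3\beta^2 .
\end{equation}
Finally, integration by parts gives
$0\le\int\rho\,(\rho'/\rho+G)^2=I(\rho)-\int\rho\,(2G'-G^2)$. This proves
\eqref{key}.

\emph{The typical transmission.} Absorb the mean of each $\theta_j$ into $M_j$,
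which keeps the form \eqref{M}. Then $\theta_j$ is distributed as a Brownian
motion at time $t_j=4p^2W_j^2$. For $0\le t\le t_j$, let $\rho(t,x)$ solve
$\partial_t\rho=\frac12\rho''$, so that it passes from the density of $y_j$ to
that of $x_j$. Choose the origin so that $Q_j=\alpha_j-\beta_j\cos x$, and put
\begin{equation}\label{Qt}
Q(t,x)=\frac{\alpha_j-\beta_je^{(t-t_j)/2}\cos x}{\nu(t)},\qquad
\nu(t)^2=\alpha_j^2-\beta_j^2e^{t-t_j}.
\end{equation}
This is a profile, of amplitude $\beta(t)=\beta_je^{(t-t_j)/2}/\nu(t)$, which
passes from $\tilde Q_j$ to $Q_j$. We have $\nu(0)=e^{\lambda_j}$, $\nu(t_j)=1$
and $\partial_t\ln\nu=-\beta(t)^2/2$. Moreover $\partial_t+\frac12\partial_x^2$
annihilates $\nu Q$. Hence
\begin{equation}\label{flow}
\lambda_j=\frac12\int_0^{t_j}\beta(t)^2\,dt,\qquad
\Big(\partial_t+\frac12\partial_x^2\Big)\ell=\frac12\big(\beta(t)^2-\ell'^2\big).
\end{equation}
Differentiating $\int\rho\,\ell$ and $-\int\rho\ln\rho$ with respect to $t$ now
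gives
\begin{equation}
U_j=\frac12\int_0^{t_j}dt\int\rho\,\big(\beta(t)^2-\ell'^2\big),\qquad
H_j=\frac12\int_0^{t_j}I(\rho)\,dt .
\end{equation}
By \eqref{key}, $5U_j+H_j\ge2\lambda_j$. Adding \eqref{S2} to five times
\eqref{S1}, and using \eqref{Asum}, we obtain
\begin{equation}
6B\ge\frac52\lambda_0+2\sum_{j=1}^{N-1}\lambda_j\ge2A .
\end{equation}
This is the bound $B\ge A/3$ in \eqref{main}.

\emph{The mean transmission.} At any stage of the process, let $x$ be the current
phase, $Q$ the current profile, and $\Pi$ the product of the factors
$K_{M_i}(x_{i-1})$ over the barriers already passed. Now let $\rho$ be the
weighted density defined by $\int F\rho=\av{F(x)\Pi^{-3/8}}$ for continuous $F$.
Set
\begin{equation}
\omega=\rho^{6/5}Q^{-1/4},\qquad \Phi=\int\omega .
\end{equation}
At a barrier, the quantities $\rho$, $Q$ and $dx$ at corresponding points are
multiplied by $K_M^{5/8}$, $K_M^{-1}$ and $K_M^{-1}$ respectively. Since
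$\frac65\cdot\frac58+\frac14-1=0$, a barrier does not change $\Phi$.

Between barriers $\rho$ still obeys the heat equation, and
$\frac65\rho'/\rho=\omega'/\omega+\ell'/4$. Integration by parts and \eqref{flow}
give
\begin{align}
-2\frac{d\Phi}{dt}
&=\int\omega\Big[\frac16\Big(\frac{\omega'}{\omega}+\frac{\ell'}4\Big)^2
 +\frac{\beta^2}4-\frac5{16}\ell'^2\Big]\nonumber\\
&\ge\frac1{12}I(\omega)+\frac{\beta^2}{4}\Phi-\frac{31}{96}\int\omega\,\ell'^2
\ \ge\ \frac9{160}\,\beta^2\Phi .
\end{align}
Here we used $(X+Y)^2\ge\frac12X^2-Y^2$, and then \eqref{key} for $\omega$,
noting that $\frac{31}{480}<\frac1{12}$. Spacing $j$ therefore multiplies $\Phi$
by at most $e^{-9\lambda_j/160}$.

The initial value of $\Phi$ is $\int Q_0^{-1/4}$. To bound it, apply the same
estimate with $\rho=1$ to a fictitious spacing in front of the chain, and let its
variance tend to infinity. In this limit $\tilde Q_0\to1$ and the exponent in
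\eqref{lambda} tends to $\lambda_0$. Thus
$\int Q_0^{-1/4}\le e^{-9\lambda_0/160}$.

At the far end $Q=1$, so $\int\rho^{6/5}\le e^{-9A/160}$. Jensen's inequality and
\eqref{cocycle} give $T\le T^{3/8}\le\int K_{\mathcal M}^{-3/8}$. By H\"older's
inequality,
\begin{equation}
\av{T}\le\int\rho\le\Big(\int\rho^{6/5}\Big)^{5/6}\le e^{-3A/64}\le e^{-A/22}.
\end{equation}
The proof of \eqref{main} is complete.

\subsection{Other distributions of the spacing}

Suppose now only that, for some $0<\kappa\le1$,
\begin{equation}\label{kappa}
1-|\chi_{j,n}|^2\ge\kappa\,\frac{n^2\epsilon_j^2}{1+n^2\epsilon_j^2}
\qquad\text{for all $j$ and all $n\ge1$.}
\end{equation}
We shall show that
\begin{equation}\label{general}
\boxed{\ \frac{\kappa}{68}\,A\le B\le A.\ }
\end{equation}

Condition \eqref{kappa} is mild. Let each $\delta_j/W_j$ have the same density,
of unit variance and with characteristic function $\varphi$. Since
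$\epsilon_j^2\le4p^2W_j^2$, we may take
\begin{equation}
\kappa=\inf_{k>0}\,\big(1-|\varphi(k)|^2\big)\big(1+k^{-2}\big).
\end{equation}
The function on the right is continuous and positive, and it tends to $1$ at both
ends. Hence $\kappa>0$, and it depends only on the shape of the density. For
uniform and exponential densities $|\varphi|^2\le(1+k^2)^{-1}$, so that
$\kappa=1$.

To prove \eqref{general}, fix a spacing and drop the index $j$. We claim that
\begin{equation}\label{step}
U+\frac{16}{\kappa}D\ge\frac\lambda4 .
\end{equation}
If $\lambda=0$, then $Q$ or $\theta$ is constant and $U=0$. We therefore assume
$\lambda>0$. Choose the origins of the two angles so that
$Q=\alpha-\beta\cos x$ and $\chi_1\ge0$. Then $U=\lambda-\av{J(y)}$, where
\begin{equation}
J(y)=\ln\av{Q(y+\theta)}_\theta-\av{\ln Q(y+\theta)}_\theta
=J_0+2\re\sum_{n\ge1}J_ne^{iny}.
\end{equation}
By \eqref{fourier} and \eqref{lambda},
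\begin{equation}
J_0=\lambda-\ln\frac{1+\alpha}{1+\tilde\alpha}
=\int_0^\lambda\frac{dt}{1+\tilde\alpha e^t},\qquad
J_n=\frac{\zeta^n\chi_n-\tilde\zeta^n}{n}.
\end{equation}
We need three estimates of these coefficients.

(i) The integral is at most $\lambda/2$, and also at most
$(1-e^{-\lambda})/\tilde\alpha$. From \eqref{lambda},
$1-e^{-2\lambda}\le\tilde\alpha^2\epsilon^2$. Therefore
\begin{equation}\label{i}
0<J_0\le\lambda/2,\qquad J_0^2\le\epsilon^2\tanh(\lambda/2)\le\epsilon^2\lambda/2 .
\end{equation}

(ii) The values $Q_\pm=Q(X\pm Y)$ obey
\begin{equation}
Q_+-Q_-=2\beta\sin X\sin Y,\qquad
Q_+Q_-=\sin^2X+(\alpha\cos X-\beta\cos Y)^2 .
\end{equation}
Take $X+Y=y+\theta$ and $X-Y=y+\hat\theta$, with $y$ fixed and $\hat\theta$ an
independent copy of $\theta$. Jensen's inequality gives
\begin{equation}
1\le e^{J(y)}\le\av{Q_+}\av{1/Q_-}
=1+\av{\frac{(Q_+-Q_-)^2}{2Q_+Q_-}}\le1+2\beta^2\av{\sin^2Y}=e^{2\lambda}.
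\end{equation}
Thus $0\le J\le2\lambda$. Positivity and Parseval's identity then yield
\begin{equation}\label{ii}
|J_n|\le J_0,\qquad \sum_{n\ge1}|J_n|^2\le\frac12\int J^2\le\lambda J_0 .
\end{equation}

(iii) Use $\alpha=(1+\zeta^2)/(1-\zeta^2)$, $\beta=2\zeta/(1-\zeta^2)$ and
$\alpha\tilde\alpha-\beta\tilde\beta\chi_1=e^\lambda$. Two more applications of
Jensen's inequality give
\begin{align}
\sum_{n\ge1}n|J_n|^2
&\le\Big\langle\sum_{n\ge1}\frac{|\zeta^ne^{in\theta}-\tilde\zeta^n|^2}{n}\Big\rangle
=\Big\langle\ln\frac{|1-\zeta\tilde\zeta e^{i\theta}|^2}
 {(1-\zeta^2)(1-\tilde\zeta^2)}\Big\rangle\nonumber\\
&=\Big\langle\ln\frac{1+\alpha\tilde\alpha-\beta\tilde\beta\cos\theta}{2}\Big\rangle
\le\ln\frac{1+e^\lambda}{2}\le\lambda .\label{iii}
\end{align}

Let $n_0\ge0$ be the largest integer with $(2n_0+1)J_0\le\lambda/2$. It exists by
\eqref{i}, and its maximality implies $1/(n_0+1)\le6J_0/\lambda$. By \eqref{ii},
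the harmonics up to $n_0$ contribute at most $\lambda/2$ to $\av{J(y)}$. For the
others, \eqref{kappa} and the three estimates give
\begin{equation}
\sum_{n>n_0}\frac{n|J_n|^2}{1-|\chi_n|^2}
\le\frac1\kappa\sum_{n>n_0}\Big(n+\frac1{n\epsilon^2}\Big)|J_n|^2
\le\frac1\kappa\Big(\lambda+\frac{6J_0^2}{\epsilon^2}\Big)\le\frac{4\lambda}\kappa .
\end{equation}
The Cauchy--Schwarz inequality and the expression for $D$ in \eqref{S3} now imply
\begin{equation}
\av{J(y)}\le\frac\lambda2+4\sqrt{\frac{\lambda D}{\kappa}}
\le\frac{3\lambda}4+\frac{16D}{\kappa},
\end{equation}
which is \eqref{step}. Summing with \eqref{S1} and \eqref{S3}, we get
$(1+16/\kappa)B\ge A/4$. Since $\kappa\le1$, this proves \eqref{general}.

Neither the density nor the finite variance can simply be dropped. Let $M$ have
$u=\cosh\tau$ and $v=\sinh\tau$, with $\tau>0$. First take all $M_j=M$, and let
$\theta_j$ equal $0$ or $\pi$ with equal probability. Conjugation by
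$\mathrm{diag}(i,-i)$ inverts $M$, so $1/T$ is distributed as
$\cosh^2(\tau S_N)$, with $S_N$ a sum of $N$ independent signs. Then
$B\le2\tau\sqrt N$, whereas $A=N\ln\cosh2\tau$.

Next take the two barriers $M$ and $M^{-1}$, for which
$1/T=1+\sinh^2(2\tau)\sin^2(\theta/2)$. Let $\theta=h\eta$, with $\eta$ a
standard Cauchy variable, and choose $\sinh^2(2\tau)=1/h$. As $h\to0$ we have
$A=\ln[1+(1-e^{-h})/h]\to\ln2$, whereas $B\le\av{\ln(1+h\eta^2/4)}\to0$.

\subsection{Localization in one dimension}

Let the barriers now be identical, of width $a$, and let the spacings be
identically distributed, with mean $d$ and standard deviation $W>0$. As in
\cite{MJJ}, define
\begin{equation}
\frac1\xi=\lim_{N\to\infty}\frac{\av{-\ln T}}{N(a+d)} .
\end{equation}
For a product of bounded, independent, identically distributed matrices,
$N^{-1}\ln\|\mathcal M\|$ converges to a constant, almost surely and in the mean
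\cite{FK}. Since $1/T\le\|\mathcal M\|^2\le4/T$, the limit exists and also
describes almost every individual chain. If $R=0$, then $T=1$ for every $N$. We
therefore assume $R>0$.

It remains to find the growth rate of $A$, which is a calculation of a known
type \cite{Kirkman,Sedrakyan}. Moving diagonal factors of $M$ into the spacings,
we may replace $u,v$ by $|u|=\cosh\tau$, $|v|=\sinh\tau$, and $\av{e^{i\theta}}$ by
\begin{equation}
\chi=\frac{u}{u^*}\av{e^{2ip(d+\delta)}} .
\end{equation}
We have $|\chi|<1$ whenever $\delta$ has a density. Define
$(\mathcal KF)(x)=K_M(x)\av{F(Mx+\theta)}$, so that $e^A=\int\mathcal K^N1$. This
operator maps $X+\re(Ze^{ix})$ to $X_1+\re(Z_1e^{ix})$, where, with $Y=\chi Z$,
\begin{equation}
X_1=X\cosh2\tau+\re Y\,\sinh2\tau,\qquad
Z_1=X\sinh2\tau+Y\cosh^2\tau+Y^*\sinh^2\tau .
\end{equation}
As $\tanh\tau=\sqrt R<1$, these equations are equivalent to
\begin{equation}
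X_1-X=\sqrt R\,\re(Z_1+Y),\qquad Z_1-Y=\sqrt R\,(X_1+X).
\end{equation}
Hence $X=1$, $Z=\sqrt R(\mu+1)/(\mu-\chi)$ gives an eigenfunction with eigenvalue
$\mu>1$ precisely when
\begin{equation}\label{root}
\boxed{\ \frac{\mu-1}{\mu+1}=R\,\frac{\mu^2-|\chi|^2}{|\mu-\chi|^2}.\ }
\end{equation}
Such a root exists, because the left side is the smaller at $\mu=1$ and the
larger as $\mu\to\infty$. At any such root,
$|Z|^2=(\mu^2-1)/(\mu^2-|\chi|^2)<1$, so the eigenfunction is strictly positive.
Since $\mathcal K$ preserves positivity, $\mathcal K^N1$ lies between two
positive multiples of $\mu^N$. Thus $A/N\to\ln\mu$, which also shows that the
root $\mu>1$ is unique. For Gaussian spacings, \eqref{main} now gives
\begin{equation}\label{xi}
\boxed{\ \frac{a+d}{\ln\mu}\le\xi\le\frac{3(a+d)}{\ln\mu}.\ }
\end{equation}
For the other densities of Section III D, the factor $3$ becomes $68/\kappa$.

To see the dependence on $W$ in the Gaussian case, put
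$r=|\chi|=e^{-2p^2W^2}$ and $\Delta=\re(ue^{ipd})$. The bands of the periodic
chain are given by $|\Delta|\le1$. We have
$|\mu-\chi|^2=(\mu+r)^2-4\mu r(1-R)\Delta^2$, so \eqref{root} becomes the cubic
\begin{equation}\label{cubic}
(\mu-1)\big[(\mu-r)^2+4\mu r(1-\Delta^2)\big]=2|v|^2(1-r)\,\mu(\mu+r).
\end{equation}
Let $W\to0$ with the other parameters fixed. Since $\mu\le\max K_M$, the right
side tends to zero. If $|\Delta|\le1$, this forces $\mu\to1$. If $|\Delta|>1$,
the bracket must tend to zero instead, because it has to stay positive. Using
$1-r\sim2p^2W^2$, we find
\begin{equation}\label{regimes}
\ln\mu\sim
\begin{cases}
2p^2W^2|v|^2/(1-\Delta^2), & |\Delta|<1,\\[2pt]
2\,|pWv|^{2/3}, & |\Delta|=1,\\[2pt]
2\,\mathrm{arccosh}|\Delta|, & |\Delta|>1 .
\end{cases}
\end{equation}
The exponent estimated in \cite{MJJ} is therefore exactly $-2$ throughout a band,
anomalous energies included. It is $-2/3$ at an edge and $0$ in a gap. These
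limits agree with perturbation theory \cite{Zhao,Derrida,Sadel}, while \eqref{xi}
holds also at every finite $W$ and every distance from an edge.

As an illustration, take the electron parameters of \cite{MJJ}: $V_0=10$ MeV,
$a=400$ fm and $d=150$ fm. Their one outlying slope, $-1.53$, occurs at $p=14$
MeV/$c$. Substitution in \eqref{uv} gives $\Delta\approx0.993$ there, very near a
band edge. At $W=4$ fm, the end of their fitting range, $(1-r)^2\approx0.022$ and
$4r(1-\Delta^2)\approx0.046$. The first term in the bracket of \eqref{cubic} is
then no longer negligible, so that range extends beyond the quadratic regime.

For large $W$, we insert the series \eqref{fourier} for $\ln K_M$, in which
$\zeta=\sqrt R$, into \eqref{AB}. The bound $|\av{e^{inx_j}}|\le r^{n^2}\le r^n$
gives
\begin{equation}
\Big|\frac{a+d}{\xi}-\ln(1+|v|^2)\Big|\le-2\ln\big(1-r\sqrt R\big).
\end{equation}
This identifies the plateau seen in \cite{MJJ} with the random-phase value of
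\cite{ATAF}. In the same limit $\mu\to1+2|v|^2$, so $\xi\ln\mu/(a+d)$ tends to
$\ln(1+2|v|^2)/\ln(1+|v|^2)$. This ratio takes every value between $1$ and $2$.
The lower bound in \eqref{xi} is thus sharp, and the factor $3$ cannot be replaced
by any number below $2$.

Unequal barriers also admit an explicit estimate. Suppose that
$\epsilon_j\ge\epsilon$ for all $j$, with $0<\epsilon\le1$. Write
$|v_j|=\sinh\tau_j$ and $\beta_j=\sinh s_j$, and set $s_N=\lambda_N=0$. A profile
of amplitude $\sinh s$ ranges between $e^{-s}$ and $e^s$. Since
$\max K_{M_j}=e^{2\tau_j}$ and $\tilde\beta_j\le\beta_j$, Eq.~\eqref{back} implies
$2\tau_j\le s_{j-1}+s_j$. Also $\lambda_j\ge f(s_j)$ for $0\le j\le N$, where
$f(s)=\frac12\ln(1+\epsilon^2\sinh^2s)$ is increasing and convex. Hence
$\lambda_{j-1}+\lambda_j\ge2f(\tau_j)$, and
\begin{equation}
A\ge\frac12\sum_{j=1}^N\ln\big(1+\epsilon^2|v_j|^2\big).
\end{equation}
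With Gaussian spacings, every sequence of barriers therefore satisfies
$\av{T}\le\prod_j(1+\epsilon^2|v_j|^2)^{-1/44}$.

\section{Three-component momentum}

\subsection{Transfer matrix at oblique incidence}

The components $p_x,p_y$ are conserved. We use the standard device of a
transverse mass, and define
\begin{equation}
m_*=\sqrt{m^2+p_x^2+p_y^2},\qquad
\Gamma=(\hat\alpha_1p_x+\hat\alpha_2p_y+\hat\beta m)/m_* ,
\end{equation}
with $\Gamma=\hat\beta$ if $m_*=0$. The matrix $\Gamma$ is Hermitian, has square
one and anticommutes with $\hat\alpha_3$. Let $e_1,e_2$ be an orthonormal basis of
its eigenspace with eigenvalue $+1$. The pairs $(e_1,\hat\alpha_3e_1)$ and
$(e_2,\hat\alpha_3e_2)$ span orthogonal planes. On each of them $\hat\alpha_3$
acts as $\sigma_1$ and $\Gamma$ as $\sigma_3$. The Hamiltonian in \eqref{dirac}
thus becomes
\begin{equation}
\big(-i\sigma_1\partial_z+m_*\sigma_3+V(z)\big)\otimes I_2 .
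\end{equation}
This basis does not depend on $V$. For every realization of the disorder, the
$4\times4$ transfer matrix therefore consists of two equal $2\times2$ blocks. The
transmitted spinor is a multiple of the incident one, and $T$ does not depend on
the polarization.

\subsection{Localization at oblique incidence}

Every result of Section III now holds with $m$ replaced by $m_*$ and $p=p_z$. For
rectangular barriers,
\begin{equation}\label{oblique}
|v|^2=\frac{m_*^2V_0^2}{p_z^2}\,\Big|\frac{\sin qa}{q}\Big|^2,\qquad
q^2=p_z^2+V_0^2-2EV_0,\qquad E^2=p_z^2+m_*^2 .
\end{equation}
The length $\xi$ is infinite exactly when $m_*V_0=0$ or $qa$ is a nonzero real
multiple of $\pi$. In all other cases, including those in the Klein regime, it is
finite and obeys \eqref{xi}.

The factor $m_*^2$ in \eqref{oblique} favours stronger localization at oblique
incidence, but $q$ changes as well. The comparison in \cite{MJJ} was made at
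$p_z=20$ MeV/$c$. At normal incidence this gives $qa\approx6.45\pi$, so $\xi$ is
finite. At $45^\circ$ it gives $q^2\approx-66$ (MeV/$c)^2$, so the particle must
tunnel through each barrier. At intermediate angles, $qa$ passes through
$6\pi,5\pi,\dots,\pi$. At these six angles $T=1$ for every length and every
disorder strength. The faster localization found in \cite{MJJ} is thus not a
general property of oblique incidence.

\section{Conclusions}

For Gaussian spacings, the typical transmission, the mean transmission and the
mean resistance of an arbitrary chain vary on the same exponential scale, up to
the absolute constants in \eqref{main}. For identical barriers this determines
the localization length of a Dirac particle to within a factor of three from the
cubic \eqref{root}, at all energies, angles and disorder strengths. The
comparison of the typical transmission with the mean resistance persists for
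every spacing density of finite variance. The proofs use only the form \eqref{M}
of the transfer matrix, so they apply equally to Schr\"odinger particles and to
lossless optical layers.

The best constant in \eqref{xi} lies between $2$ and $3$, and we have not
determined it. The constants $22$ and $68$ have not been optimized. Our treatment
of the Klein regime stays within the single-particle equation, so pair production
is not described. Correlated spacings and barriers that couple the two spin
channels are further open directions.

\end{document}
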